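\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{euscript}
\usepackage{enumerate}
\usepackage[matrix,arrow]{xy}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\dfn}{\textbf}
\newcommand{\cA}{\EuScript{A}}
\newcommand{\cC}{\EuScript{C}}
\newcommand{\cP}{\EuScript{P}}
\newcommand{\cU}{\EuScript{U}}
\newcommand{\cW}{\EuScript{W}}
\newcommand{\sPre}{sPre}
\newcommand{\Sm}{Sm}
\newcommand{\A}{\mathbb{A}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\mot}{\mathrm{mot}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\sat}[1]{\langle #1\rangle}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Map}{Map}
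\DeclareMathOperator{\hmap}{map}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\Fr}{Fr}

\begin{document}

\title{Finite generation of motivic flasque model structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Isaksen's objectwise flasque model structure is generated by explicit maps
between finitely presentable presheaves. For its motivic localization, the
known maps of this kind detect only the fibrations with fibrant target. We
construct a set that detects all fibrations. Thus the unstable and stable
motivic flasque model structures are finitely generated. So is every
localization of the flasque structure at a base change stable set of maps from
finite complexes to representables. Examples show that the recursion defining
the motivic generators cannot be stopped at any finite stage, and that
stability under base change cannot be weakened to right properness.
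\end{abstract}

\maketitle

\section{Introduction}

The main theorem of \cite{I} constructs the objectwise flasque model structure
on simplicial presheaves. This structure has more cofibrations than the
projective one, yet it is still \emph{finitely generated}: its fibrations and
acyclic fibrations are detected by lifting against maps between finitely
presentable objects. This paper extends that theorem from the objectwise
structure to the structures that are used in motivic homotopy theory.

The obstacle is that left Bousfield localization produces its generating
acyclic cofibrations by a cardinality argument. Accordingly, \cite{I} describes
the motivic fibrant objects but not the motivic fibrations. Later authors
worked around the problem with the notions of almost finitely generated and
weakly finitely generated model category, which concern only fibrations with
fibrant target.

We show in Theorem \ref{thm:mot} that the motivic flasque model structure is in
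fact finitely generated. One must test a fibration against the Nisnevich
squares and against a family of maps $X \to T$ that generalize the zero section
$X \to X \times \A^1$. Here $T$ is a finite complex over $X$, built recursively
from affine lines and Nisnevich squares. Theorem \ref{thm:stable} gives the
corresponding result for motivic spectra. The same additional maps show that
the motivic projective model structure is finitely generated.

Very little geometry is involved. The general result is Theorem \ref{thm:main},
which applies to any small category and to any set of maps from finite
complexes to representables that is stable under base change. Its proof rests
on an approximation property: the fibers of the map from a presheaf to its
localization are filtered colimits of \emph{finite} acyclic objects.

One might hope for two stronger statements, and we disprove both. The first is
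that the usual Nisnevich and $\A^1$ maps already generate, or at least that
some finite stage of the recursion does. This fails over every nonempty base
(Theorem \ref{thm:depth}). The second is that every right proper localization
at maps between finite complexes is finitely generated. Theorem
\ref{thm:counter} gives a counterexample. We do not claim that our hypothesis
is necessary for finite generation.

\subsection{Related work}

Almost finitely generated model categories were introduced by Hovey
\cite[\S4]{Ho2}, following a suggestion of Voevodsky, with the motivic example
in mind. The weakly finitely generated variant is used in \cite{DRO}. These are
the closest earlier finiteness results that we know. Descriptions of all
fibrations by lifting conditions are known for localization at hypercovers
\cite[\S7]{DHI} and for stable localizations of stable model categories
\cite{BR}. Unstable motivic localization is of neither kind.

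Localizations at base change stable sets are studied in \cite[\S3]{Hoy},
\cite{AS}, and \cite{Mac}. It is known that they are right proper, and that
their fibrations are the maps pulled back from their own localizations. That
description involves the localization functor and gives no finite generators.
For Postnikov truncation, Cherubini and Rijke \cite[Thm.~3.10]{CR} show that
the base point inclusion of a sphere suffices as a test map, and they ask about
other nullifications. Proposition \ref{prop:generate} is a substitute for their
theorem when finite objects are nullified.

Generation of local equivalences by maps between compact objects has sometimes
been treated as formal. In the motivic case it is asserted in \cite{Ma} with a
reference to \cite[Thm.~4.2]{RR}, but that theorem needs finite generation as a
hypothesis. The existence proof in \cite[\S2]{Mac} takes as generators the
local equivalences between $\kappa$-compact objects, where the local objects
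are closed under $\kappa$-filtered colimits. The example in Theorem
\ref{thm:counter} shows that for $\kappa=\omega$ one may have to enlarge
$\kappa$.

Our approximation property extends the theorem of Joyal and Wraith \cite{JW}
that contractible simplicial sets are filtered colimits of finite contractible
ones, in its homotopical form. The key step studies fibers of a cobase change.
It was suggested by the work of Chach\'olski \cite{Ch} and W\"arn \cite{W},
although their results are not used. The example in Theorem \ref{thm:depth} is
modeled on the ghost homotopies of \cite{BHS} and \cite{BRS}. The example in
Theorem \ref{thm:counter} borrows from Keller \cite{K} the idea of playing an
idempotent ideal against Nakayama's lemma.

\section{Simplicial presheaves}

Let $\cC$ be a small category, and let $\sPre(\cC)$ be its category of
simplicial presheaves. Objects of $\cC$ are identified with representable
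presheaves. We write $\otimes$ for the simplicial tensor, $\Box$ for the
pushout product, and $\delta_n$ for $\partial\Delta^n \to \Delta^n$. Given
$i: A \to B$ and $p: F \to G$, let $\Map(i,p)$ be the map of simplicial sets
\[
\Map(B,F) \to \Map(B,G) \times_{\Map(A,G)} \Map(A,F).
\]
A model structure is \dfn{finitely generated} if it has sets of generating
cofibrations and generating acyclic cofibrations whose domains and codomains
are finitely presentable.

Consider finite collections $\cU$ of monomorphisms $U_i \to X$ in $\cC$ whose
iterated fiber products exist in $\cC$. (The inductions in
\cite[Lem.~3.9, 3.10]{I} use these fiber products, so we make their existence
part of the definition.) Let $\cup\cU \to X$ be the inclusion of the union of
the presheaves $U_i$. Let $I$ be the set of pushout products of these
inclusions with the maps $\delta_n$, and let $J$ be the set of their pushout
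products with horn inclusions.

\begin{thm}[{\cite[Thm.~3.7, Lem.~3.8]{I}}]
\label{thm:isaksen}
The sets $I$ and $J$ generate a proper cellular model structure on
$\sPre(\cC)$, the \dfn{flasque} structure, whose weak equivalences are the
objectwise ones. Projective cofibrations are flasque cofibrations, flasque
cofibrations are monomorphisms, and flasque fibrations are objectwise
fibrations. The structure is simplicial if $\cC$ has finite products.
\end{thm}

The domains and codomains of $I$ and $J$ are finite colimits of objects
$X \otimes \Delta^n$, so they are finitely presentable.

Let $\cP$ be the $\infty$-category of presheaves of spaces on $\cC$. It is
obtained from $\sPre(\cC)$ by inverting the objectwise weak equivalences. We
write $\hmap_G(-,-)$ for mapping spaces in the slice $\cP_{/G}$. An object of
$\cP$ is \dfn{finite} if it lies in the closure of the representables under
finite colimits. A \emph{colimit of maps} always means a colimit in the arrow
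category of $\cP$. We use the following standard facts
\cite[\S5.1, \S5.3.5, \S6.1.3]{L}.

\begin{enumerate}[(P1)]
\item
Colimits are computed objectwise and are preserved by base change. Every object
is the colimit of the representables over it. Hence every map is a colimit of
its base changes to representables.
\item
(Descent.) If both squares in a map of spans are cartesian, then each term of
the first span is the base change of the induced map of pushouts.
\item
Finite objects are compact, also in slices. Every object is a filtered colimit
of finite objects, and every span is a filtered colimit of spans of finite
objects.
\item
The \dfn{codiagonal} of $i: A \to B$ is $B \amalg_A B \to B$. If a functor
$\hmap_G(-,E)$ takes $i$ and all its iterated codiagonals to
$\pi_0$-surjections, then it takes $i$ to an equivalence. (This is Whitehead's
theorem.)
\end{enumerate}

Write $i \perp p$ if $\hmap_G(B,F) \to \hmap_G(A,F)$ is an equivalence for
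every map $B \to G$ in $\cP$. For a class $\Phi$ of maps, let $\Phi^\perp$
consist of the $p$ with $i \perp p$ for all $i$ in $\Phi$. Let $\sat{\Phi}$
consist of the $i$ with $i \perp p$ for all $p$ in $\Phi^\perp$. The class
$\sat{\Phi}$ is closed under composition, cobase change, and colimits, and it
contains $g$ whenever it contains $f$ and $gf$. The class $\Phi^\perp$ is
closed under base change \cite[Prop.~5.2.8.6]{L}. If $p \perp p$, then $p$ is
an equivalence.

\begin{defn}
A \dfn{finite complex} is a simplicial presheaf obtained from the empty
presheaf by attaching finitely many cells $X \otimes \delta_n$, with $X$ in
$\cC$. A \dfn{finite inclusion} is a map $A \to B$ in which $A$ is a finite
complex and $B$ is obtained from $A$ by attaching finitely many cells.
\end{defn}

Let $\sd$ be barycentric subdivision, applied objectwise. It preserves colimits
and takes $X \otimes K$ to $X \otimes \sd K$. So it preserves finite inclusions
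and fixes representables. The last vertex map identifies $\sd A$ with $A$ in
$\cP$. Subdivision is needed in the next lemma because $G$ is not assumed to be
objectwise fibrant.

\begin{lemma}
\label{lem:dictionary}
\mbox{}
\begin{enumerate}[(a)]
\item
Every map between finite objects of $\cP$ is equivalent to a finite inclusion.
If its domain is a representable $X$, then the finite inclusion can be chosen
with domain $X$.
\item
Let $i: A \to B$ be a finite inclusion and $p: F \to G$ an objectwise
fibration. Then $i \perp p$ in $\cP$ if and only if $\Map(\sd^k i,p)$ is an
acyclic fibration for all $k \geq 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
A finite complex $B$ is projective cofibrant and finitely presentable. So a map
$B \to G$ in $\cP$ is represented by a map $B \to \Ex^\infty G$, which factors
through $\Ex^k G$ for all large $k$. It is therefore represented by a map
$\sd^k B \to G$ of simplicial presheaves.

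Taking double mapping cylinders, we see that the objects equivalent to finite
complexes are closed under pushouts in $\cP$. So they are exactly the finite
objects. Part (a) follows by taking mapping cylinders.

For (b), note that $\Map(i,p)$ is a fibration. It is acyclic if and only if,
for each map $b: B \to G$ of simplicial presheaves, the restriction
$\Map_G(B,F) \to \Map_G(A,F)$ between simplicial sets of maps over $G$ is a
weak equivalence. These simplicial sets compute $\hmap_G$, since the projective
structure is simplicial and right proper. As $\sd^k i$ is equivalent to $i$,
the condition is necessary. It is sufficient by the first paragraph.
\end{proof}

\section{Localized flasque model structures}

Let $\Phi$ be a set of maps in $\cP$. The \dfn{$\Phi$-local flasque model
structure} is the left Bousfield localization \cite[Thm.~4.1.1]{Hi} of the
flasque structure at representatives of $\Phi$. It is left proper, and $I$
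generates its cofibrations. Its weak equivalences are the maps whose images in
$\cP$ belong to the class $\cW$ of $\Phi$-local equivalences. We write
$F \to LF$ for the localization of an object of $\cP$. If $H$ is local, then
$H \to *$ belongs to $\cW^\perp$. It follows that $\sat{\cW} = \cW$.

\begin{defn}
A set $\Phi$ is \dfn{admissible} if:
\begin{enumerate}
\item
each member has the form $A \to X$, with $A$ finite and $X$ in $\cC$;
\item
the base change in $\cP$ of such a member along any map $Y \to X$ of $\cC$ is
equivalent to a member.
\end{enumerate}
\end{defn}

For example, suppose that $\cC$ has finite products and that $A$ is finite.
Then the projections $A \times X \to X$ form an admissible set, and $L$ is the
nullification of $A$. Unions of admissible sets are admissible.

\begin{defn}
\label{defn:contraction}
Let $\Phi$ be admissible.
\begin{enumerate}[(a)]
\item
Let $\cA_0$ be the closure under finite colimits of $\Phi$ and the identity
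maps of representables. Let $\cA_{n+1}$ be the closure under finite colimits of
the composites of two maps in $\cA_n$. A \dfn{contraction} is a map that
belongs to some $\cA_n$.
\item
A \dfn{thickening} of an object $X$ of $\cC$ is a finite inclusion $X \to T$
that is, in $\cP$, a section of a contraction $T \to X$. It has \dfn{depth} at
most $n$ if the contraction can be chosen in $\cA_n$. Let $\Psi$ be the set of
thickenings, up to isomorphism.
\item
Let $J_\Phi$ consist of $J$ and the maps $i \Box \delta_n$, where $n \geq 0$
and $i$ is either a thickening or a finite inclusion equivalent to a member of
$\Phi$.
\end{enumerate}
\end{defn}

The classes $\cA_n$ increase with $n$, since $\cA_0$ contains the identity of
every finite object. So contractions are closed under composition and finite
colimits. They are maps between finite objects, and they belong to
$\sat{\Phi}$.

\begin{thm}
\label{thm:main}
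Let $\cC$ be a small category, and let $\Phi$ be admissible.
\begin{enumerate}[(a)]
\item
The $\Phi$-local flasque model structure is proper and finitely generated. The
sets $I$ and $J_\Phi$ generate its cofibrations and acyclic cofibrations.
\item
Its fibrations are the flasque fibrations that belong to
$(\Phi \cup \Psi)^\perp$, and this last class equals $\cW^\perp$.
\end{enumerate}
\end{thm}

\begin{proof}
Both families of finite inclusions in Definition \ref{defn:contraction}(c) are
closed under subdivision. By Lemma \ref{lem:dictionary}, the
$J_\Phi$-injectives are therefore the flasque fibrations in
$(\Phi\cup\Psi)^\perp$. Proposition \ref{prop:generate} below shows that
$(\Phi\cup\Psi)^\perp = \cW^\perp$.

Thickenings belong to $\cW$ by the two-out-of-three property. Each map
$i \Box \delta_n$ in $J_\Phi$ is a finite inclusion, and it represents the
$n$-fold codiagonal of $i$. Hence $J_\Phi$ consists of $\Phi$-local acyclic
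cofibrations between finitely presentable objects.

Let $f$ be any $\Phi$-local acyclic cofibration. Factor it as $pj$, where $j$
is a relative $J_\Phi$-cell complex and $p$ is a $J_\Phi$-injective. Then $p$
lies in both $\cW$ and $\cW^\perp$, so it is an objectwise weak equivalence. It
is also a flasque fibration, so $f$ lifts against $p$. Thus $f$ is a retract of
$j$, and $J_\Phi$ generates the acyclic cofibrations.

For right properness, it suffices to consider base changes of weak equivalences
along fibrations between fibrant objects \cite[Lem.~9.4]{Bo}. Such a base
change is a pullback in $\cP$, and a weak equivalence with fibrant target has
the form $F \to LF$. Proposition \ref{prop:unit} shows that all base changes of
this map belong to $\cW$.
\end{proof}

\begin{remark}
\label{rem:variation}
The added generators are projective cofibrations. The proof therefore applies
to any cofibrantly generated objectwise model structure whose cofibrations lie
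between the projective and injective ones, with $I$ and $J$ replaced by its own
generators. The localization is finitely generated if the objectwise structure
is. This covers the projective structure and the variants in
\cite[Rem.~3.4]{I}. Part (b) holds for the injective structure as well.
\end{remark}

We now prove the two propositions used above. Through Corollary
\ref{cor:fractions}, the set $\Phi$ is admissible and all constructions take
place in $\cP$. Given $f: F \to G$ and $M \to G$, we write $F_M$ for
$M \times_G F$.

\begin{defn}
Let $M \to G$ be a map with $M$ finite. A map $f: F \to G$ is
\dfn{approximable over $M$} if every map $K \to F_M$ with $K$ finite factors as
$K \to K' \to F_M$, where the composite $K' \to M$ is a contraction. It is
\dfn{approximable} if this holds for all such $M \to G$.
\end{defn}

The condition says that the contractions are cofinal in the filtered category
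of finite objects over $F_M$. Equivalently, $F_M$ is a filtered colimit of
contractions in $\cP_{/M}$. Approximable maps are closed under base change, and
they belong to $\sat{\Phi}$ by (P1).

\begin{lemma}
\label{lem:local}
If $f: F \to G$ is approximable over every representable $X \to G$, then $f$ is
approximable.
\end{lemma}

\begin{proof}
Consider the finite objects $M$ such that $f$ is approximable over every map
$M \to G$. They include the representables and the initial object. It remains
to show that they are closed under pushouts.

Let $M$ be the pushout of a span $M_1 \leftarrow M_0 \to M_2$ of such objects,
and let $M \to G$ and $K \to F_M$ be given. By (P1), $F_M$ is the pushout of
the span $F_{M_\bullet}$. By (P3), $K \to F_M$ factors through the pushout of a
span $K_\bullet$ of finite objects that maps to $F_{M_\bullet}$.

First factor $K_0 \to F_{M_0}$ through a contraction $K_0'$ over $M_0$. Then,
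for $j=1,2$, factor $K_j \amalg_{K_0} K_0' \to F_{M_j}$ through a contraction
$K_j'$ over $M_j$. This gives maps of spans
$K_\bullet \to K'_\bullet \to F_{M_\bullet}$. If $K'$ is the pushout of
$K'_\bullet$, then $K \to F_M$ factors through $K'$, and $K' \to M$ is a
pushout of contractions.
\end{proof}

In particular, the members of $\Phi$ are approximable. So all their base
changes belong to $\sat{\Phi}$.

\begin{lemma}
\label{lem:compose}
Approximable maps are closed under composition and filtered colimits, and hence
under transfinite composition.
\end{lemma}

\begin{proof}
Let $E \to F$ and $F \to G$ be approximable, and let $M \to G$ and $K \to E_M$
be given. Factor $K \to F_M$ through a contraction $K'$ over $M$. Then factor
the induced map $K \to K' \times_F E$ through a contraction $K''$ over $K'$.
The composite $K'' \to M$ is the required contraction.

A pair of maps $M \to G$ and $K \to F_M$ is the same thing as a map of arrows
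from $K \to M$ to $F \to G$. The arrow $K \to M$ is compact, which gives the
statement about filtered colimits.
\end{proof}

The next lemma is the heart of the argument. The fibers of a cobase change are
usually infinite, and we do not compute them. Instead we form the colimit of
all contractions that map to a fiber, and we use descent to show that nothing
has been missed.

\begin{lemma}
\label{lem:cobase}
Let $s_0$ be a map whose base changes to representables are all contractions.
Then every cobase change of $s_0$ is approximable.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:local}, we may pull the pushout square back to a
representable $X$. This gives a pushout square
\[
\xymatrix{
A \ar[r] \ar[d]_s & F \ar[d] \\
B \ar[r] & X }
\]
in which $s$ is a base change of $s_0$. We must show that $F$ is a filtered
colimit of contractions over $X$. From now on we work in $\cP_{/X}$.

\emph{Step 1: a candidate for $F$.}
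Colimits are objectwise, so the identity of $X$ lifts to $F$ or to $B$. In the
first case put $K = X$, and in the second put $K = X \times_B A$. Either way,
we have a map $K \to F$ for which $K \to X$ is a contraction.

Consider the $\infty$-category of factorizations $K \to K' \to F$ in which
$K' \to X$ is a contraction. It has an initial object and pushouts, so it is
filtered. Let $E$ be the colimit of the objects $K'$. We will show that
$E \to F$ is an equivalence.

\emph{Step 2: a lifting property.}
Let $Y$ be a representable over $X$, let $D \to D'$ be a map between
contractions over $Y$, and let $D' \to F$ be a map over $X$. We claim that
\begin{equation}
\hmap_F(D',E) \to \hmap_F(D,E) \tag{$*$}
\end{equation}
is an equivalence. The codiagonal of $D \to D'$ is again a map between
contractions over $Y$. By (P4), it is enough to prove surjectivity on $\pi_0$.

A map $D \to E$ over $F$ factors through some $K'$. The map
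$K' \amalg_D D' \to X$ is the pushout of the span of arrows
\[
(K' \to X) \longleftarrow (D \to Y) \longrightarrow (D' \to Y),
\]
so it is a contraction. Hence $K' \amalg_D D'$ occurs in the diagram defining
$E$, and $D \to E$ extends to $D'$ over $F$. This proves the claim. Taking
$D' = Y$ shows that $E \to F$ belongs to $\Phi^\perp$.

\emph{Step 3: descent along $s$.}
Let $s_*: \cP_{/A} \to \cP_{/B}$ be right adjoint to the base change functor
$s^*$. Put $E_A = A \times_F E$ and $N_B = s_* E_A$. Given a representable
$Y \to A$, put $D' = Y \times_B A$. This is a contraction over $Y$ with a
section $Y \to D'$, and $D' \to A \to F$ is a map over $X$. On applying
$\hmap_A(Y,-)$, the counit $s^* N_B \to E_A$ becomes the restriction
\[
\hmap_F(D',E) \to \hmap_F(Y,E).
\]
This is a case of $(*)$. Therefore $s^* N_B \to E_A$ is an equivalence.

Moreover, $N_B \to B$ belongs to $\Phi^\perp$. To see this, let $D \to Y$ be in
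$\Phi$ and let $Y \to B$ be any map. The restriction
$\hmap_B(Y,N_B) \to \hmap_B(D,N_B)$ is obtained by applying $\hmap_F(-,E)$ to
$A \times_B D \to A \times_B Y$. The latter map is a base change of $D \to Y$,
so it belongs to $\sat{\Phi}$. Since $E \to F$ is in $\Phi^\perp$, the
restriction is an equivalence.

\emph{Step 4: gluing.}
Put $N = E \amalg_{E_A} N_B$. By Step 3 and (P2), we have
\[
E \simeq F \times_X N, \qquad N_B \simeq B \times_X N.
\]
One of $F \to X$ and $B \to X$ has a section. So $N \to X$ is a base change of
$E \to F$ or of $N_B \to B$, and it belongs to $\Phi^\perp$.

On the other hand, $E_A \to N_B$ is a base change of $s_0$, so it belongs to
$\sat{\Phi}$ by (P1). Hence its cobase change $E \to N$ does too. So does
$E \to X$, which is a colimit of contractions. It follows that $N \to X$
belongs to $\sat{\Phi}$. Thus $N \to X$ is an equivalence, and so is its base
change $E \to F$.
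\end{proof}

\begin{prop}
\label{prop:unit}
For every $F$, the map $F \to LF$ is approximable. In particular, all its base
changes belong to $\sat{\Phi}$.
\end{prop}

\begin{proof}
Let $\Phi'$ consist of the members of $\Phi$ and their iterated codiagonals.
Codiagonals commute with base change, and the codiagonal of a contraction is a
contraction. So Lemma \ref{lem:cobase} applies to each member of $\Phi'$.

The small object argument gives a transfinite composition $F \to F'$ of cobase
changes of members of $\Phi'$, such that maps into $F'$ extend along all
members of $\Phi'$. By (P4), $F'$ is local, so $F' \simeq LF$. Now apply Lemmas
\ref{lem:cobase} and \ref{lem:compose}.
\end{proof}

\begin{prop}
\label{prop:generate}
We have $\cW = \sat{\Phi \cup \Psi}$.
\end{prop}

\begin{proof}
Since $\Phi \cup \Psi \subseteq \cW$, one inclusion is clear. Let $f: F \to G$
be in $\cW$, and put $H = LG$. Both $G \to H$ and $F \to H$ are localization
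maps, so both are approximable. Factor $f$ through its graph:
\[
F \to F \times_H G \to G.
\]
The second map is a base change of $F \to H$, so it belongs to $\sat{\Phi}$.

By (P1), the first map is the colimit, over all representables $X \to F$, of
the sections $X \to X \times_H G$. The object $X \times_H G$ is a filtered
colimit of contractions $T_\alpha$ over $X$, and the section factors over $X$
through one of them. So the section is a filtered colimit of sections
$X \to T_\alpha$. By Lemma \ref{lem:dictionary}(a), each of these is equivalent
to a thickening. Hence the first map belongs to $\sat{\Psi}$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}. The following consequences
of Proposition \ref{prop:unit} may be of independent use. The first is a finite
analogue of Verdier's hypercovering theorem.

\begin{cor}
\label{cor:fractions}
\mbox{}
\begin{enumerate}[(a)]
\item
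If $M$ is finite, then every map $M \to F$ in the $\Phi$-local homotopy
category is represented by a diagram $M \leftarrow K \to F$ in which $K \to M$
is a contraction.
\item
If $\cC$ has a terminal object and $LF \simeq *$, then $F$ is a filtered
colimit in $\cP$ of finite objects $K$ with $LK \simeq *$.
\end{enumerate}
\end{cor}

\begin{proof}
For (a), factor the map from the initial object to $M \times_{LF} F$ through a
contraction over $M$. For (b), use that $F \to *$ is approximable over $*$.
\end{proof}

\subsection{Right properness is not enough}

Stability under base change is the usual route to right properness. The next
example shows that right properness alone does not give Theorem \ref{thm:main}.

Let $R = \mathbb{F}_2[t^{1/2}, t^{1/4}, t^{1/8}, \ldots]/(t)$, with maximal
ideal $\fm \neq 0$. The ring $R$ is a union of finite subrings. Any finitely
many elements of $\fm$ generate a nilpotent ideal, and they are all divisible
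by $a^2$ for some $a$ in $\fm$. Let $\cC$ be the category of the modules $R^n$
and linear maps. Write $f \equiv g$ if two parallel maps agree modulo $\fm$.

Let $\Theta$ consist of the following finite inclusions. First, take
$X \otimes \delta_2$ for each $X$. Second, for each pair $f \equiv g: Y \to X$,
take the inclusion of $X$ into the complex obtained by attaching
$Y \otimes \Delta^1$ along $f$ and $g$.

\begin{thm}
\label{thm:counter}
The $\Theta$-local flasque model structure is proper, but it is not finitely
generated.
\end{thm}

\begin{proof}
The local objects of $\cP$ are the presheaves of sets on which $f^* = g^*$
whenever $f \equiv g$. Hence $LF = \pi_0 F/\!\sim$, where $\sim$ is the
equivalence relation generated by $f^* z \sim g^* z$ for $f \equiv g$.

\emph{Properness.}
As in Theorem \ref{thm:main}, it suffices to show that $F \times_H G \to G$ is
a local equivalence, where $H = LF$ and $G \to H$ is arbitrary. Since $H$ is
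discrete, $\pi_0$ preserves this pullback. So we may assume that $F$ and $G$
are presheaves of sets. The map is surjective, so it is enough to show that
$(x,y) \sim (x',y)$ for any two elements of $(F \times_H G)(Y)$ over the same
$y$.

We may assume that $x = f^* z$ and $x' = g^* z$ with $f \equiv g: Y \to X$.
Write $g = f + a^2 \phi$ with $a$ in $\fm$. Let $h = (f, a\phi): Y \oplus Y \to
X$, and let $r: Y \oplus Y \to Y$ be the first projection. Since $h \equiv fr$,
the pair $(h^* z, r^* y)$ belongs to $F \times_H G$. Its restrictions along the
congruent maps $(1,0)$ and $(1,a)$ from $Y$ to $Y \oplus Y$ are $(x,y)$ and
$(x',y)$.

\emph{A Nakayama lemma.}
We claim that a local equivalence $A \to B$ with $B$ finitely presentable is
surjective on $\pi_0$. Put $P = \pi_0 B$, which is a finitely generated
presheaf, and let $P'$ be the image of $\pi_0 A$. Every $\sim$-class in $P$
meets $P'$. Preorder the elements of $P$ by declaring $x \leq z$ if $x = h^* z$
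for some $h$. Call $x$ maximal if $x \leq z$ implies $z \leq x$.

Suppose that $P' \neq P$. The complement of $P'$ is closed upwards, and every
element lies below one of finitely many generators. So there is a maximal
element outside $P'$. We obtain a contradiction by showing that the set of such
elements is closed under $\sim$.

Let $x = f^* z$ be maximal and outside $P'$, and let $x' = g^* z$ with
$f \equiv g: Y \to X$. By maximality, $z = h^* x$ for some $h: X \to Y$. Put
$u = hf$ and $v = hg$, so that $u^* x = x$, $v^* x = x'$, and $u \equiv v$. The
matrix $u$ has entries in a finite ring, so some power $e = u^k$ with $k\geq 1$
is idempotent. Then $e v^k e - e$ is nilpotent, so $e v^k e$ is a unit of the
ring $e\End(Y)e$. Thus $e = evw$ for some $w$, and
\[
x = e^* x = w^* v^* e^* x = w^* x'.
\]
So $x \leq x'$, which implies that $x'$ is maximal and outside $P'$. This
proves the claim.

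\emph{Conclusion.}
Maps that are surjective on $\pi_0$ are closed under cobase change, transfinite
composition, and retracts. If the model structure were finitely generated, then
every acyclic cofibration would be surjective on $\pi_0$, and hence so would
every local equivalence. Consider the presheaf $F = \Hom_R(-,\fm)$. Each
element has the form $az$ with $a$ in $\fm$ and $z$ in $F$, and
$az = (a \cdot \mathrm{id})^* z \sim 0$. So $0: * \to F$ is a local equivalence
that is not surjective.
\end{proof}

\section{Motivic model structures}

Let $S$ be a scheme, and let $\Sm_S$ be (a small model of) the category of
smooth $S$-schemes of finite presentation. A \dfn{Nisnevich map} $P \to X$ is
either the map from the empty presheaf to the empty scheme, or the map
\[
U \amalg_{U \times_X V} V \to X
\]
associated with an elementary Nisnevich square \cite[Defn.~3.1.3]{MV}. This
pushout is also a pushout in $\cP$, because $U \times_X V \to V$ is a
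monomorphism. Let $\Phi_\mot$ consist of the Nisnevich maps and the projections
$X \times \A^1 \to X$.

\begin{defn}
The \dfn{motivic flasque model structure} on $\sPre(\Sm_S)$ is the
$\Phi_\mot$-local flasque model structure.
\end{defn}

When $S$ is Noetherian of finite Krull dimension, this agrees with the
definition by hypercovers in \cite[Defn.~5.1]{I}; see \cite[Lem.~4.2]{Bl} and
\cite[Thm.~4.9]{I}.

\begin{thm}
\label{thm:mot}
The motivic flasque model structure is finitely generated, by $I$ and
$J_{\Phi_\mot}$. A map $p: F \to G$ is a motivic flasque fibration if and only
if:
\begin{enumerate}
\item
$p$ is a flasque fibration;
\item
for every Nisnevich map $P \to X$, the map
\[
F(X) \to G(X) \times_{\Map(P,G)} \Map(P,F)
\]
is a weak equivalence;
\item
for every thickening $X \to T$, the map
\[
\Map(T,F) \to \Map(T,G) \times_{G(X)} F(X)
\]
is an acyclic fibration.
\end{enumerate}
\end{thm}

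\begin{proof}
Elementary squares and the projections $X \times \A^1 \to X$ are stable under
base change in $\Sm_S$, and only the empty scheme maps to the empty scheme. So
$\Phi_\mot$ is admissible, and Theorem \ref{thm:main} applies.

Assume (1). The presheaf $P$ is flasque cofibrant, so both sides in (2) are
fibrations over $G(X)$. Their fibers are $\hmap_G(X,F)$ and $\hmap_G(P,F)$.
Thus (2) says that $(P \to X) \perp p$. By Lemma \ref{lem:dictionary}(b),
condition (3) says that $p$ is in $\Psi^\perp$. Finally, $X \times \A^1 \to X$
belongs to $\sat{\Psi}$, because its zero section is equivalent to a
thickening.
\end{proof}

By Remark \ref{rem:variation}, the motivic projective model structure is
finitely generated as well. General results about finitely generated model
categories now apply to both structures. Here is one instance.

\begin{cor}
Every motivic acyclic flasque cofibration is a directed colimit of motivic
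acyclic flasque cofibrations between finitely presentable simplicial
presheaves.
\end{cor}

\begin{proof}
By \cite[Cor.~3.3]{RR}, this holds for any finitely generated model structure
on a locally finitely presentable category.
\end{proof}

\subsection{Thickenings of every depth are needed}

The zero section $X \to X \times \A^1$ is equivalent to a thickening of depth
$0$. The case $n=0$ of the next theorem therefore shows that the maps which
detect fibrant objects in \cite[Cor.~5.2]{I} do not detect fibrations.

\begin{thm}
\label{thm:depth}
Let $S$ be nonempty, and let $n \geq 0$. There is a map that satisfies
conditions (1) and (2) of Theorem \ref{thm:mot}, and satisfies (3) for all
thickenings of depth at most $n$, but is not a motivic flasque fibration.
\end{thm}

\begin{proof}
Let $H_m(Y)$ be the set of tuples $(x_0, \ldots, x_m)$ of regular functions on
$Y_\red$ with the following property: for $i<m$ and $\epsilon \in \{0,1\}$, the
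function $x_{i+1}$ equals $\epsilon$ on a neighborhood of each point at which
$x_i$ takes the value $\epsilon$. The functor $Y \mapsto \mathcal{O}(Y_\red)$
is an \'etale sheaf, and the property is local because \'etale maps are open.
So $H_m$ is a Nisnevich sheaf. Dropping the last coordinates gives maps
$H_m \to H_{m-d}$. We will show that the zero section $p: * \to H_m$ is the
required map when $m = 2^n$.

For any contraction $K \to M$, the restriction $\Hom(M,H_j) \to \Hom(K,H_j)$ is
injective for all $j$. Indeed, this holds for $\Phi_\mot$, and it is preserved
by colimits and composition. Say that a contraction \emph{costs at most $d$}
if, for each $m \geq d$ and each $K \to H_m$, the composite $K \to H_{m-d}$
extends to $M$. Extensions are unique, so this property is preserved by finite
colimits. Costs add under composition.

Identities and Nisnevich maps cost $0$. We claim that $X \times \A^1 \to X$
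costs at most $1$. Take an element of $H_m(X \times \A^1)$, and let $i<m$. If
$x_i$ were nonconstant on some geometric fiber $\A^1$, it would take both
values $0$ and $1$ there. Then $x_{i+1}$ would equal both $0$ and $1$ at the
generic point of that fiber. So $x_i$ is constant on all geometric fibers, and
it is therefore pulled back from $X_\red$. This proves the claim. By induction,
every map in $\cA_n$ costs at most $2^n$.

Now put $m = 2^n$. The map $p$ satisfies (1) because its source and target are
discrete, and (2) because they are sheaves. Let $X \to T$ be a thickening of
depth at most $n$, and let $T \to H_m$ be a map that is zero on $X$. Its
coordinate $x_0: T \to H_0$ factors through the retraction $T \to X$, so it is
zero. The definition of $H_m$ then forces all the coordinates to be zero. This
proves (3) for $T$.

To see that $p$ is not a fibration, put $U = \A^1 - 1$ and $V = \A^1 - 0$.
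Consider the union of subpresheaves
\[
Z = (U \times 0) \,\cup\, \big((U \cap V) \times \A^1\big) \,\cup\,
(V \times 1) \subseteq \A^2.
\]
The three pieces are glued along two copies of $U \cap V$, by pushouts along
monomorphisms. The first projection factors as
\[
Z \to U \amalg_{U \cap V} V \to \A^1.
\]
The first map is a colimit of identities and the projection
$(U\cap V) \times \A^1 \to U \cap V$. The second is a Nisnevich map. By (P1)
and Lemma \ref{lem:local}, every base change of $Z \to \A^1$ is a motivic
equivalence.

Let $Z_j \subseteq \A^{j+1}$ be the subpresheaf of tuples with
$(x_i,x_{i+1})$ in $Z$ for all $i<j$. Then $Z_0 = \A^1$, and $Z_{j+1} \to Z_j$
is a base change of $Z \to \A^1$. So the origin $* \to Z_m$ is a motivic
equivalence. Restriction to reduced subschemes defines a map $Z_m \to H_m$ that
preserves the origin. If $p$ belonged to $\cW^\perp$, this map would be zero.
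But it is nonzero on the element $(1,\ldots,1)$ of $Z_m(S)$. By Theorem
\ref{thm:main}(b), $p$ is not a motivic flasque fibration.
\end{proof}

\section{Stable motivic model structures}

\subsection{Pointed model structures}

A map of pointed simplicial presheaves is a cofibration, fibration, or weak
equivalence if its underlying map is one. Adding disjoint base points to $I$
and $J_{\Phi_\mot}$ gives generating sets, so the pointed motivic flasque model
structure is finitely generated.

Let $S^{2,1}$ be $\mathbb{P}^1$, $\A^1/(\A^1-0)$, or $\Sigma(\A^1-0)$. Each of
these is flasque cofibrant \cite[Lem.~6.3]{I}. Let $\Omega$ be right adjoint to
$S^{2,1} \wedge -$. It preserves filtered colimits, since each
$S^{2,1} \wedge X_+$ is finitely presentable.

The functor $\Omega$ is right Quillen for both the objectwise and the motivic
structures. Indeed, the objectwise structure is monoidal
\cite[Prop.~3.14]{I}. The set $\Phi_\mot$ is closed under products with
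representables, so $\cW$ is closed under products with arbitrary objects. Hence
the motivic structure is monoidal too (compare \cite[Thm.~A.4]{HVO}). The
pointed versions are then monoidal by \cite[Prop.~4.2.9]{Ho1}.

\subsection{Motivic spectra}

A motivic spectrum $E$ consists of pointed simplicial presheaves $E_n$ and maps
$E_n \to \Omega E_{n+1}$. Let $\Fr_n$ be left adjoint to $E \mapsto E_n$. We
recall two simplicial model structures from \cite[\S\S1, 3]{Ho2}. In the level
structure, the weak equivalences and fibrations are the levelwise motivic
flasque ones. Its generators are obtained by applying the functors $\Fr_n$ to
the pointed generators, so it is finitely generated. The \dfn{stable motivic
flasque model structure} is its left Bousfield localization at the canonical
maps
\[
\zeta_{n,X}: \Fr_{n+1}(S^{2,1} \wedge X_+) \to \Fr_n(X_+).
\]
A spectrum is stably fibrant when it is level fibrant and its structure maps
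are weak equivalences. For a map $p: E \to G$ of spectra, let
\[
\gamma_n(p): E_n \to G_n \times_{\Omega G_{n+1}} \Omega E_{n+1}
\]
be the induced map. No fibrancy is assumed in the next theorem, and $\Omega$ is
not derived.

\begin{thm}
\label{thm:stable}
The stable motivic flasque model structure is finitely generated. A map $p$ is
a stable fibration if and only if each $p_n$ is a motivic flasque fibration and
each $\gamma_n(p)$ is an objectwise weak equivalence.
\end{thm}

\begin{proof}
Let $z_{n,X}$ be the inclusion of the domain of $\zeta_{n,X}$ into its mapping
cylinder. Let $J_{\mathrm{st}}$ consist of the generating level acyclic
cofibrations and the maps $z_{n,X} \Box \delta_k$. These are stable acyclic
cofibrations between finitely presentable spectra. In particular, stable
fibrations are $J_{\mathrm{st}}$-injective.

Suppose that $p$ is $J_{\mathrm{st}}$-injective. Then it is a level fibration,
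and $\Map(z_{n,X},p)$ is an acyclic fibration. A vertex $g$ of $G_n(X)$ makes
$\Fr_n(X_+)$ into an object over $G$, and the mapping cylinder deformation
retracts to it over $G$. Hence $\Map_G(\zeta_{n,X},E)$ is a weak equivalence.
This is the map induced by $\gamma_n(p)(X)$ on the fibers over $g$ of two
fibrations over $G_n(X)$. So $\gamma_n(p)$ is an objectwise weak equivalence.

It remains to show that a map $p$ satisfying the stated conditions is a stable
fibration. Choose a square
\[
\xymatrix{
E \ar[r] \ar[d]_p & E' \ar[d]^{p'} \\
G \ar[r] & G' }
\]
in which the horizontal maps are level motivic equivalences, $G'$ is level
fibrant, and $p'$ is a level fibration. By right properness,
\[
E_n \to G_n \times_{G'_n} E'_n
\]
is a motivic equivalence between motivic fibrations over $G_n$. Localization
does not change the acyclic fibrations, so Ken Brown's lemma shows that this
map is an objectwise weak equivalence. Take this map for $n+1$, apply $\Omega$,
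and pull back to $G_n$. Both operations preserve objectwise weak equivalences
between flasque fibrations over a common base. Composing with $\gamma_n(p)$, we
find that
\[
E_n \to G_n \times_{\Omega G'_{n+1}} \Omega E'_{n+1}
\]
is an objectwise weak equivalence. By right properness again, the target maps
by a motivic equivalence to $G'_n \times_{\Omega G'_{n+1}} \Omega E'_{n+1}$.
Thus $\gamma_n(p')$ is a motivic equivalence. Its source and target are
fibrant, so it is an objectwise weak equivalence.

We finish with the usual stabilization, as in \cite{J} and \cite[\S4]{Ho2}. Put
$(QE')_n = \colim_k \Omega^k E'_{n+k}$, where the transition maps are obtained
by applying powers of $\Omega$ to the structure maps. Since $\Omega$ preserves
filtered colimits, there are isomorphisms $(QE')_n \cong \Omega (QE')_{n+1}$.
They make $QE'$ a spectrum under $E'$. By Theorem \ref{thm:mot}, motivic
flasque fibrations are closed under filtered colimits. So $Qp'$ is a level
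fibration between stably fibrant spectra, and hence a stable fibration
\cite[Prop.~3.3.16]{Hi}.

Each $\Omega^k \gamma_{n+k}(p')$ is an objectwise weak equivalence. Pasting the
corresponding homotopy cartesian squares and passing to the colimit shows that
$E' \to G' \times_{QG'} QE'$ is an objectwise weak equivalence at each level.
The same is therefore true of $E \to G \times_{QG'} QE'$. This is a level
equivalence over $G$ from the level fibration $p$ to a stable fibration. By
\cite[Prop.~3.3.15]{Hi}, $p$ is a stable fibration.
\end{proof}

\begin{thebibliography}{DRO}

\bibitem[AS]{AS}
M.~Anel and C.~Leena Subramaniam, \emph{Small object arguments,
plus-construction, and left-exact localizations}, arXiv:2004.00731.

\bibitem[BHS]{BHS}
C.~Balwe, A.~Hogadi, and A.~Sawant, \emph{$\A^1$-connected components of
schemes}, Adv. Math. \textbf{282} (2015).

\bibitem[BRS]{BRS}
C.~Balwe, B.~Rani, and A.~Sawant, \emph{Remarks on iterations of the
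$\A^1$-chain connected components construction}, arXiv:2106.08663.

\bibitem[BR]{BR}
D.~Barnes and C.~Roitzheim, \emph{Stable left and right Bousfield
localisations}, Glasg. Math. J. \textbf{56} (2014).

\bibitem[Bl]{Bl}
B.~Blander, \emph{Local projective model structures on simplicial presheaves},
$K$-Theory \textbf{24} (2001).

\bibitem[Bo]{Bo}
A.~K. Bousfield, \emph{On the telescopic homotopy theory of spaces}, Trans.
Amer. Math. Soc. \textbf{353} (2001).

\bibitem[Ch]{Ch}
W.~Chach\'olski, \emph{On the functors $CW_A$ and $P_A$}, Duke Math. J.
\textbf{84} (1996).

\bibitem[CR]{CR}
F.~Cherubini and E.~Rijke, \emph{Modal descent}, arXiv:2003.09713.

\bibitem[DHI]{DHI}
D.~Dugger, S.~Hollander, and D.~C. Isaksen, \emph{Hypercovers and simplicial
presheaves}, Math. Proc. Cambridge Philos. Soc. \textbf{136} (2004).

\bibitem[DR\O]{DRO}
B.~I. Dundas, O.~R\"ondigs, and P.~A. {\O}stv{\ae}r, \emph{Motivic functors},
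Doc. Math. \textbf{8} (2003).

\bibitem[HV\O]{HVO}
J.~Heller, M.~Voineagu, and P.~A. {\O}stv{\ae}r, \emph{Topological comparison
theorems for Bredon motivic cohomology}, arXiv:1602.07500.

\bibitem[Hi]{Hi}
P.~S. Hirschhorn, \emph{Model categories and their localizations}, Math.
Surveys Monogr. 99, Amer. Math. Soc., 2003.

\bibitem[Ho1]{Ho1}
M.~Hovey, \emph{Model categories}, Math. Surveys Monogr. 63, Amer. Math. Soc.,
1999.

\bibitem[Ho2]{Ho2}
M.~Hovey, \emph{Spectra and symmetric spectra in general model categories},
J. Pure Appl. Algebra \textbf{165} (2001).

\bibitem[Hoy]{Hoy}
M.~Hoyois, \emph{The six operations in equivariant motivic homotopy theory},
Adv. Math. \textbf{305} (2017).

\bibitem[I]{I}
D.~C. Isaksen, \emph{Flasque model structures for simplicial presheaves},
$K$-Theory \textbf{36} (2005); arXiv:math/0401132.

\bibitem[J]{J}
J.~F. Jardine, \emph{Motivic symmetric spectra}, Doc. Math. \textbf{5} (2000).

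\bibitem[JW]{JW}
A.~Joyal and G.~Wraith, \emph{Eilenberg--Mac Lane toposes and cohomology},
Contemp. Math. \textbf{30} (1984).

\bibitem[K]{K}
B.~Keller, \emph{A remark on the generalized smashing conjecture}, Manuscripta
Math. \textbf{84} (1994).

\bibitem[L]{L}
J.~Lurie, \emph{Higher topos theory}, Ann. of Math. Stud. 170, Princeton Univ.
Press, 2009.

\bibitem[Mac]{Mac}
A.~W. Macpherson, \emph{Fibrations and Koszul duality in locally Cartesian
localisations}, arXiv:2105.12316.

\bibitem[Ma]{Ma}
D.~Maity, \emph{On the internal homotopy theory of the motivic homotopy
category}, arXiv:2608.09592.

\bibitem[MV]{MV}
F.~Morel and V.~Voevodsky, \emph{$\A^1$-homotopy theory of schemes}, Publ.
Math. IH\'ES \textbf{90} (1999), 45--143.

\bibitem[RR]{RR}
G.~Raptis and J.~Rosick\'y, \emph{The accessibility rank of weak equivalences},
Theory Appl. Categ. \textbf{30} (2015), 687--703.

\bibitem[W]{W}
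D.~W\"arn, \emph{Path spaces of pushouts}, preprint, 2024.

\end{thebibliography}

\end{document}
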